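\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\pfister}[1]{{\langle \! \langle #1 \rangle \! \rangle}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pfister divisors and Witt kernels of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any anisotropic quadratic form with $2^s<\dim p\leq 2^{s+1}$, over a field of characteristic not 2. We show that an anisotropic form of dimension $2^{s+1}C$ which splits over the function field of $p$ becomes, over an extension of odd degree, the product of a Pfister form and a form of dimension at most $C^2$. More generally, after such an extension the size of the largest Pfister divisor of a form of height $h$ is determined, up to a factor $h$, by the characteristic numbers of the varieties which split the form. As an application, valid over the base field itself, we describe all forms whose first Witt index is a quarter of their dimension. An appendix settles a question of S. Scully on quasilinear $p$-forms for all primes.
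\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic not 2, and let $\phi$ be a nonzero anisotropic quadratic form of even dimension over $F$. As $K$ runs through the extensions of $F$, the Witt index $i_W(\phi_K)$ takes finitely many values $0=j_0<j_1<\dots<j_h=\frac12\dim\phi$. All of them appear along the generic splitting tower of M. Knebusch (\cite{Knebusch}). The number $h$ is the \emph{height} of $\phi$, and the differences $i_r(\phi)=j_r-j_{r-1}$ are its \emph{higher Witt indices}. As in \cite[\S 1]{Scully1}, one may ask which sequences occur, or what the way in which $\phi$ splits reveals about its algebraic structure. This article deals with the second problem, for the property of being divisible by a Pfister form.

The model is the classical theorem that $\phi$ is divisible by an anisotropic Pfister form $\pi$ exactly when $\phi_{F(\pi)}$ is hyperbolic. If $\pi$ is replaced by an arbitrary form $p$, we arrive at the old problem of describing the \emph{Witt kernel} of $F(p)/F$. Its quasilinear analogue has a complete answer, found by D. Hoffmann: the forms in question are the multiples of the quasi-Pfister norm form of $p$ (see \cite[\S 2]{Scully3}). For nondegenerate forms there is no norm form. R. Fitzgerald showed that the elements of the kernel of small dimension are similar to Pfister forms (\cite{Fitzgerald1}). In arbitrary dimension, one has the following numerical result.

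\begin{theorem}[S. Scully, \cite{Scully2}] \label{scully}
Let $p$ and $\phi$ be anisotropic forms over $F$ with $2^s<\dim p\leq 2^{s+1}$. If $\phi_{F(p)}$ is hyperbolic, then $\dim\phi$ is divisible by $2^{s+1}$.
\end{theorem}

Such a statement would be explained by a large Pfister divisor of $\phi$ (cf. \cite[\S 2]{OShea}). For a general $p$, however, the classical theorem only supplies the 2-fold divisors which come from the ternary subforms of $p$. Our main result produces a divisor whose cofactor is bounded independently of $s$.

\begin{theorem} \label{wittkernel}
In the situation of Theorem \ref{scully}, write $\dim\phi=2^{s+1}C$. Then there is a finite extension $L/F$ of odd degree such that
\begin{equation*} \phi_L\simeq\rho\otimes\theta, \end{equation*}
where $\rho$ is a Pfister form and $\dim\theta\leq C^2$.
\end{theorem}

This is a case of a theorem about all forms. Let $F^{\mathrm{odd}}$ be a maximal algebraic extension of $F$ which is a union of extensions of odd degree. For $r\geq 0$, we call a smooth projective variety $T$ a \emph{$\nu_r$-variety} if its dimension is $e=2^r-1$ and
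\begin{equation*} \deg c_e(-\mathcal{T}_T)\equiv 2 \pmod 4, \end{equation*}
where $\mathcal{T}_T$ is the tangent bundle. Quadrics of dimension $2^r-1$ are examples. We attach two integers to $\phi$, both computed over $F^{\mathrm{odd}}$:
\begin{itemize}
\item $\delta(\phi)$ is the largest $r$ such that $\phi$ is divisible by an $r$-fold Pfister form;
\item $\nu(\phi)$ is the largest $r$ such that $\phi$ is hyperbolic over the function field of a $\nu_{r-1}$-variety, and is $0$ if there is no such $r$.
\end{itemize}
The second integer depends only on the class of fields which split $\phi$.

\begin{theorem} \label{main}
Let $\phi$ be a nonzero anisotropic form of even dimension and height $h$. Then
\begin{equation*} \delta(\phi)\leq\nu(\phi)\qquad\text{and}\qquad 2^{\nu(\phi)}-1\leq h\,(2^{\delta(\phi)}-1). \end{equation*}
In particular $2^{\nu(\phi)}/h\leq 2^{\delta(\phi)}\leq 2^{\nu(\phi)}$, and $\delta(\phi)=\nu(\phi)$ if $h\leq 2$.
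\end{theorem}

Theorem \ref{main} turns a computation with algebraic cycles into a tensor decomposition. We carry out such a computation for forms of height two. Recall that an even-dimensional form has \emph{degree $n$} if its last nonzero anisotropic kernel has dimension $2^n$. Forms of height two and degree at most 2 were classified by Knebusch, Fitzgerald and B. Kahn (\cite{Knebusch}, \cite{Fitzgerald2}, \cite{Kahn}), and Kahn proposed a description in all degrees. In the next two statements no extension of $F$ is needed.

\begin{theorem} \label{heighttwo}
Let $\phi$ be an anisotropic form over $F$ of height 2 and degree $n\geq 1$.
\begin{enumerate}
\item[$\mathrm{(1)}$] If $\dim\phi=2^{n+1}$, then $\phi\simeq\rho\otimes\theta$, where $\rho$ is an $(n-1)$-fold Pfister form and $\dim\theta=4$.
\item[$\mathrm{(2)}$] If $\dim\phi>2^{n+1}$, then $\phi$ is a Pfister neighbour whose complementary form is similar to an $n$-fold Pfister form.
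\end{enumerate}
\end{theorem}

\begin{corollary} \label{quarter}
An anisotropic form $\phi$ over $F$ with $i_1(\phi)=\frac14\dim\phi$ is the product of a Pfister form and a 4-dimensional form.
\end{corollary}

The description of these last forms is recorded as an open problem in \cite[\S 1]{Scully3}, where the quasilinear version is solved.

We do not know how to remove the odd degree extension from Theorems \ref{wittkernel} and \ref{main}, nor whether their bounds are optimal. Theorem \ref{heighttwo} does not cover dimension $3\cdot 2^{n-1}$, the only other dimension in which forms of height 2 and degree $n$ occur.\\

The divisor is built one slot at a time. Suppose that $\rho$ divides $\phi$, and that we have a large family of quadratic extensions $F(\sqrt d)$ splitting $\phi$. We look for a member of the family which is orthogonal to $\rho$ in a suitable sense. This is the vanishing of a section of a vector bundle, and a parity argument of Borsuk--Ulam type provides a zero (\S 3). The same argument, applied to a second family, gives an excellence property for function fields of Pfister forms (\S 4). Because of that property, it is enough to impose one orthogonality condition for each higher Witt index (\S 5).

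The use of forms on line bundles and of degrees modulo 2 follows M. Rost's work on norm varieties, and the Hilbert square construction of Lemma \ref{hilbert} comes from his degree formula (\cite{Rost2}). Discarding cycles without points of odd degree is the idea behind A. Vishik's isotropic Chow groups (\cite{Vishik4}). The computation in \S 6 rests on Vishik's results on orthogonal Grassmannians (\cite{Vishik1}, \cite{Vishik2}). The nearest precedent for it that we know is a theorem of Harvey and Karpenko on splitting fields of 24-dimensional forms in $I^4$ (see \cite[\S 1]{Scully3}). The appendix is independent of the rest, and answers \cite[Questions 4.4]{Scully1}.\\

Except in the appendix, all fields have characteristic not 2 and all forms are nondegenerate. We write $\pfister{a}=\form{1,-a}$, and we regard $\form{1}$ as a 0-fold Pfister form. If $\sigma$ is an isotropic form over $K$, we put $K(\sigma)=K$. Varieties are integral. Standard facts about quadratic forms may be found in \cite{EKM}.

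\section{Preliminaries}

\subsection{Multiples of Pfister forms.}
The following consequences of the subform theorem will be used constantly (cf. \cite[\S\S 22--23]{EKM}).

\begin{lemma} \label{multiples}
Let $\rho$ be a Pfister form and $\phi$ an anisotropic form over $F$.
\begin{enumerate}
\item[$\mathrm{(1)}$] $\phi$ is divisible by $\rho$ if and only if its Witt class lies in $\rho W(F)$. If $\dim\rho>1$, this holds if and only if $\phi_{F(\rho)}$ is hyperbolic.
\item[$\mathrm{(2)}$] If $\phi$ is divisible by $\rho$ and represents $a\in F^*$, then $a\rho\subset\phi$.
\item[$\mathrm{(3)}$] If $\phi\simeq\chi\perp\psi$, and $\phi$ and $\chi$ are divisible by $\rho$, then so is $\psi$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{specialisation}
Let $R$ be a regular local $F$-algebra with fraction field $K$ and residue field $\kappa$. Let $\chi$ and $\sigma$ be nondegenerate forms over $R$. If $\chi_K\in\sigma W(K)$, then $\chi_\kappa\in\sigma W(\kappa)$.
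\begin{proof}
For a discrete valuation ring with uniformiser $t$, the rule $\form{ut^i}\mapsto\form{\overline u}$ defines a ring homomorphism $W(K)\to W(\kappa)$. Iterating along a regular system of parameters of $R$, we obtain a ring homomorphism $W(K)\to W(\kappa)$ which sends each nondegenerate form over $R$ to its reduction.
\end{proof}
\end{lemma}

\subsection{Extensions of odd degree.}
A field is \emph{2-special} if the degree of each of its finite extensions is a power of 2. The field $F^{\mathrm{odd}}$ is 2-special. Such a field is perfect, and over it the support of a zero-cycle of odd degree contains a rational point. By Springer's theorem, passing from $F$ to $F^{\mathrm{odd}}$ changes neither the Witt index nor the higher Witt indices of a form.

Let $Z$ be a projective variety over a 2-special field $F$. An \emph{odd alteration} of $Z$ is a generically finite surjective morphism $P\to Z$ of odd degree, with $P$ a smooth projective variety. These exist by a theorem of O. Gabber (\cite[Expos\'e X, Theorem 2.1]{ILO}). Applying that theorem to a normalisation, we can arrange that $F(P)$ contains a given odd degree extension of $F(Z)$. Applying it to a graph, we can arrange that a given rational map from $Z$ to a projective scheme becomes a morphism on $P$.

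\section{Families of quadratic extensions}

In this section $F$ is 2-special.

\subsection{Families.}

\begin{definition}
A \emph{family} is a smooth projective $F$-variety $P$, together with a line bundle $\mathcal L$ and a homomorphism $d\colon\mathcal L^{\otimes 2}\to\OO_P$, such that
\begin{enumerate}
\item[$\mathrm{(1)}$] $d$ does not vanish at any rational point of $P$;
\item[$\mathrm{(2)}$] $\deg c_1(\mathcal L)^{\dim P}$ is odd.
\end{enumerate}
\end{definition}

By (2), $P$ has a rational point. Hence anisotropic forms over $F$ stay anisotropic over $F(P)$, and by (1) we have $d\neq 0$. At a point $x$ where $d$ does not vanish, it defines a square class $d(x)$ of $F(x)$. We write $d$ for this class at the generic point.

Let $g\colon P'\to P$ be a morphism from a smooth projective variety for which $\deg c_1(g^*\mathcal L)^{\dim P'}$ is odd. Then $(P',g^*\mathcal L,g^*d)$ is a family, and we say that it \emph{lies over $P$}. For example, every odd alteration of $P$ lies over $P$.

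\begin{lemma} \label{hilbert}
Let $\phi$ be a nonzero anisotropic form over $F$ which is hyperbolic over the function field of a $\nu_{r-1}$-variety $T$. Then there is a family $P$ of dimension $2^r-2$ such that $\phi$ is hyperbolic over $F(P)(\sqrt d)$.
\begin{proof}
Put $e=\dim T$. If $e=0$, then $F(T)=F(\sqrt d)$ for some $d\in F^*$, and we take $P=\mathrm{Spec}\,F$.

Assume that $e>0$. Let $B$ be the blow-up of $T\times T$ along the diagonal, with exceptional divisor $D$. The involution exchanging the factors has fixed locus $D$. So the quotient $T^{[2]}$ is smooth, and $B\to T^{[2]}$ is a double cover branched along $D$. Write the algebra of this cover as $\OO\oplus\mathcal L$, with multiplication $d\colon\mathcal L^{\otimes2}\to\OO$. The pull-back of $\mathcal L$ to $B$ is $\OO(-D)$. Therefore
\begin{equation} \label{rostnumber}
2\deg c_1(\mathcal L)^{2e}=\deg D^{2e}=\pm\deg c_e(-\mathcal T_T).
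\end{equation}
Thus $\deg c_1(\mathcal L)^{2e}$ is odd on some component $P$ of $T^{[2]}$. The zero locus of $d$ maps to $T$. By Lemma \ref{specialisation} (with $\sigma=0$), $T$ has no rational point, so $P$ is a family. Every component of $B$ dominates $T$, which gives the last assertion.
\end{proof}
\end{lemma}

\subsection{Orthogonality.}
Fix a Pfister form $\rho$ over $F$. For any family $P$, we write $\sigma$ for the Pfister form $\rho\otimes\pfister{d}$ over $F(P)$. The next proposition is the main tool of the article.

\begin{proposition} \label{orthogonality}
Let $\phi$ be an anisotropic form over $F$ divisible by $\rho$, and put $k=\dim\rho-1$. Let $P$ be a family of dimension $m\geq k$, with function field $K$. Suppose that $\phi_K\simeq\chi\perp\psi$, where $\chi$ is divisible by $\sigma$ (possibly $\chi=0$) and $\psi$ is isotropic over $K(\sqrt d)$. Then there is a family $P'$ of dimension $m-k$ lying over $P$ such that $\phi_{F(P')}$ has a subform of dimension $\dim\chi+\dim\sigma$ which is divisible by $\sigma$.
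\begin{proof}
Let $V$ and $W$ be the spaces of $\phi$ and $\rho$. Write $W=Fe\perp W'$ with $\rho(e)=1$, so that $\dim W'=k$.

The form $\psi$ is anisotropic over $K$ and isotropic over $K(\sqrt d)$. Its space therefore contains nonzero orthogonal vectors $v$ and $w$ with $\phi(w)=-d\phi(v)$. By Lemma \ref{multiples}, $\phi(v)\rho\subset\psi$. By Witt's extension theorem, there is then a linear map $\iota$ from $W_K$ to the space of $\psi$ with $\iota(e)=v$ and $\phi\circ\iota=\phi(v)\rho$.

After an odd alteration of $P$, we may assume that the space of $\chi$ and the lines spanned by $\iota$ and by $w$ extend to subbundles
\begin{equation*}
\mathcal U\subset V\otimes\OO_P,\qquad \mathcal M\subset\mathrm{Hom}(W,V)\otimes\OO_P,\qquad \mathcal N\subset V\otimes\OO_P.
\end{equation*}
From now on $\iota$ and $w$ denote local generators of $\mathcal M$ and $\mathcal N$. The expressions $a=\phi(\iota e)$ and $a'=\phi(w)$ define homomorphisms $\mathcal M^{\otimes2}\to\OO_P$ and $\mathcal N^{\otimes2}\to\OO_P$. The relations
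\begin{equation} \label{relations}
\phi\circ\iota=a\rho,\qquad w\perp\iota e,\qquad \iota(W)\perp\mathcal U,\qquad w\perp\mathcal U
\end{equation}
hold at the generic point, and hence on all of $P$. Since $\iota$ and $w$ vanish nowhere, $a$ and $a'$ are nonzero at every point $x$ for which $\phi_{F(x)}$ is anisotropic.

Let $P^\circ\subset P$ be the open set on which none of $d$, $a$, $a'$ vanishes. It contains $P(F)$. At the generic point, $-aa'$ and $d$ have the same square class. So there is a rational isomorphism $u$ from $\mathcal M\otimes\mathcal N$ to $\mathcal L$ with $d\circ u^{\otimes 2}=-aa'$. As $P$ is normal, $u$ is an isomorphism over $P^\circ$. Thus $c_1(\mathcal M\otimes\mathcal N)-c_1(\mathcal L)$ is supported on $P\setminus P^\circ$, all of whose closed points have even degree. It follows that
\begin{equation} \label{parity}
\deg\big(c_1(\mathcal M\otimes\mathcal N)^k\,c_1(\mathcal L)^{m-k}\big)\equiv\deg c_1(\mathcal L)^m\equiv 1\pmod 2.
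\end{equation}

Taking the scalar product of $w$ with the vectors of $\iota(W')$ defines a section $\beta$ of the rank $k$ bundle $(W')^\vee\otimes(\mathcal M\otimes\mathcal N)^{-1}$. The top Chern class of this bundle is $(-c_1(\mathcal M\otimes\mathcal N))^k$. It is represented by a cycle of dimension $m-k$ on the zero locus of $\beta$ (\cite[\S 14.1]{Fulton}). By \eqref{parity}, this zero locus contains a closed subvariety $Z$ of dimension $m-k$ on which $c_1(\mathcal L)^{m-k}$ has odd degree. Let $P'$ be an odd alteration of $Z$. It is a family lying over $P$.

Let $x$ be the generic point of $Z$. Since $P'$ is a family, $d(x)\neq0$ and $\phi_{F(x)}$ is anisotropic. Hence $x\in P^\circ$, and $a'=-d(x)a$ modulo squares in $F(x)$. By \eqref{relations} and the vanishing of $\beta$ at $x$, the subspaces $\mathcal U$, $\iota(W)$ and $\mathcal N$ are mutually orthogonal at $x$. If $\chi_x$ denotes the restriction of $\phi$ to the fibre of $\mathcal U$, we get
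\begin{equation*} \chi_x\perp a\rho\perp\form{-d(x)a}\subset\phi_{F(x)}. \end{equation*}

The form $\chi_x$ is anisotropic, so $\mathcal U$ is nondegenerate over the local ring of $P$ at $x$. By Lemmas \ref{specialisation} and \ref{multiples} (1), $\chi_x$ is divisible by $\rho\otimes\pfister{d(x)}$. The complement of $\chi_x\perp a\rho$ in $\phi_{F(x)}$ is therefore divisible by $\rho$. It represents $-d(x)a$, so it contains $-d(x)a\rho$ by Lemma \ref{multiples} (2). Thus
\begin{equation*} \chi_x\perp a\rho\otimes\pfister{d(x)}\subset\phi_{F(x)}, \end{equation*}
and extending scalars to $F(P')$ completes the proof.
\end{proof}
\end{proposition}

\section{Function fields of Pfister forms}

O. Izhboldin showed that the function field of an $n$-fold Pfister form need not be an excellent extension when $n\geq3$ (\cite{Izhboldin}). Over a 2-special field, excellence does hold for the multiples of a Pfister divisor of half the dimension. For $\rho=\form{1}$ the following statement is classical, and for binary $\rho$ it is close to the main theorem of \cite{PSS}.

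\begin{theorem} \label{excellence}
Let $F$ be 2-special, let $\rho$ be a Pfister form over $F$, and let $\sigma=\rho\otimes\pfister{c}$ with $c\in F^*$. Every anisotropic form $\phi$ divisible by $\rho$ can be written as $\phi\simeq\chi\perp\psi$, where $\chi$ is divisible by $\sigma$ and $\psi_{F(\sigma)}$ is anisotropic.
\begin{proof}
Choose a subform $\chi\subset\phi$ of maximal dimension among those divisible by $\sigma$. Its complement $\psi$ is divisible by $\rho$. Suppose that $\psi_{F(\sigma)}$ is isotropic. Then $\sigma$, and hence $\rho$, is anisotropic.

Let $P$ be the projective space of lines in the space of $\rho$, let $\mathcal L=\OO(-1)$, and put $d(y)=c\rho(y)$. This is a family of dimension $\dim\rho-1$. The subform $\form{\rho(y),-c}$ of $\sigma$ is isotropic over $F(P)(\sqrt d)$. The quadric of $\sigma$ thus has a point over this field, and so $\psi$ is isotropic over it.

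We apply Proposition \ref{orthogonality} to the form $\psi$, with zero first summand. The resulting family has dimension 0 and odd degree, so it is a rational point $y$ of $P$. Hence $\psi$ contains a scalar multiple of $\rho\otimes\pfister{c\rho(y)}$. Since $\rho$ is round, the latter form is $\sigma$. This contradicts the choice of $\chi$.
\end{proof}
\end{theorem}

For arbitrary forms, it follows that the failure of excellence is bounded.

\begin{corollary}
Let $F$ be 2-special, let $\sigma$ be an anisotropic $n$-fold Pfister form with $n\geq1$, and let $\phi$ be an anisotropic form. If $\dim(\phi_{F(\sigma)})_{an}=k$, then $\phi$ has a subform of codimension at most $(2^n-1)k$ which is divisible by $\sigma$.
\begin{proof}
Write $\sigma$ as a product of $n$ binary Pfister forms, and let $\rho_j$ be the product of the first $j$. Suppose that $\chi\subset\phi$ is divisible by $\rho_j$ and has codimension at most $(2^j-1)k$, where $0\leq j<n$. Over $F(\rho_{j+1})$ the form $\sigma$ is isotropic, so the anisotropic part of $\phi$ has dimension at most $k$. That of $\chi$ then has dimension at most $2^jk$. By Theorem \ref{excellence}, $\chi$ has a subform of codimension at most $2^jk$ divisible by $\rho_{j+1}$. We conclude by induction, starting from $\chi=\phi$.
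\end{proof}
\end{corollary}

\section{Proofs of the divisibility theorems}

We can now enlarge any Pfister divisor which is not too big.

\begin{proposition} \label{enlarge}
Let $F$ be 2-special, and let $\phi$ be a nonzero anisotropic form of height $h$ which is divisible by a Pfister form $\rho$. Suppose that there is a family $P$ with $\dim P\geq h(\dim\rho-1)$ such that $\phi$ is hyperbolic over $F(P)(\sqrt d)$. Then $\phi$ is divisible by $\rho\otimes\pfister{c}$ for some $c\in F^*$.
\begin{proof}
Put $k=\dim\rho-1$. Let $P'$ be a family lying over $P$, with function field $K$. By Lemma \ref{specialisation}, $\phi$ is hyperbolic over $K(\sqrt d)$. Put
\begin{equation*} \omega(P')=i_W(\phi_{K(\sigma)}). \end{equation*}
By Springer's theorem, this number is unchanged by odd alterations of $P'$.

We claim that if $\omega(P')<\frac12\dim\phi$ and $\dim P'\geq k$, then there is a family $P''$ over $P'$ with $\dim P''=\dim P'-k$ and $\omega(P'')>\omega(P')$. To see this, apply Theorem \ref{excellence} over $K^{\mathrm{odd}}$. After an odd alteration of $P'$, we have $\phi_K\simeq\chi\perp\psi$, where $\chi$ is divisible by $\sigma$ and $\dim\chi=2\omega(P')$. In particular $\psi\neq0$. Both $\phi$ and $\chi$ are hyperbolic over $K(\sqrt d)$, and hence so is $\psi$. Proposition \ref{orthogonality} now gives $P''$.

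The function $\omega$ takes its values among the $h+1$ Witt indices of $\phi$. Starting from $P$ and applying the claim at most $h$ times, we reach a family $P'$ with $\omega(P')=\frac12\dim\phi$. The hypothesis on $\dim P$ guarantees that each of these steps is possible. Then $\phi_{F(P')}$ is divisible by $\rho\otimes\pfister{d}$. Let $x$ be a rational point of $P'$. By Lemmas \ref{specialisation} and \ref{multiples} (1), $\phi$ is divisible by $\rho\otimes\pfister{d(x)}$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $F$ is 2-special. An anisotropic quadric of dimension $e=2^r-1$ is a $\nu_r$-variety. Indeed, if $H$ is the hyperplane class, then $\deg H^e=2$ and
\begin{equation*} c(-\mathcal T)=(1+2H)(1+H)^{-2^r-1}\equiv(1+H)^{-1}\pmod{(2,H^{2^r})}. \end{equation*}

Let $\rho$ be a $\delta$-fold Pfister divisor of $\phi$, where $\delta=\delta(\phi)$. If $\delta\geq1$, then $\phi$ is hyperbolic over the function field of any subform of $\rho$ of dimension $2^{\delta-1}+1$. Hence $\nu(\phi)\geq\delta$.

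Conversely, suppose that a $\nu_{r-1}$-variety splits $\phi$. Lemma \ref{hilbert} gives a family of dimension $2^r-2$ whose quadratic extension splits $\phi$. Since $\delta$ is maximal, Proposition \ref{enlarge} shows that $2^r-2<h(2^\delta-1)$. This proves the second inequality, and also shows that $\nu(\phi)$ is finite. The remaining assertions follow at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wittkernel}]
We may assume that $\phi\neq0$. Let $K$ be any extension of $F$. If $p_K$ is isotropic, then $\phi_K$ is hyperbolic. Otherwise Theorem \ref{scully} applies to $(\phi_K)_{an}$. In both cases $\dim(\phi_K)_{an}$ is divisible by $2^{s+1}$, and so the height of $\phi$ is at most $C$.

A subform of $p$ of dimension $2^s+1$ defines a $\nu_s$-variety which splits $\phi$. Thus $\nu(\phi)\geq s+1$, and Theorem \ref{main} gives $2^{\delta(\phi)}\geq 2^{s+1}/C$. Over $F^{\mathrm{odd}}$, we therefore have $\phi\simeq\rho\otimes\theta$ with $\dim\theta\leq C^2$. This decomposition is defined over a finite extension of odd degree.
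\end{proof}

\begin{remark}
The proof gives $\dim\theta\leq Ch$, where $h$ is the height of $\phi$. If $h\leq 2$, then $\rho$ may be taken to be $(s+1)$-fold.
\end{remark}

\section{Forms of height two}

Throughout this section, $\phi$ is an anisotropic form of height 2 and degree $n\geq1$ with $\dim\phi\geq 2^{n+1}$. We write $i=i_1(\phi)$, so that $\dim\phi=2^n+2i$ and $i\geq 2^{n-1}$. The anisotropic part $\phi_1$ of $\phi_{F(\phi)}$ is similar to an $n$-fold Pfister form. By \cite{OVV}, $\phi$ lies in $I^n(F)$ but not in $I^{n+1}(F)$.

By N. Karpenko's theorem on the first Witt index (\cite{Karpenko1}), there is an integer $t$ such that $2^t\geq i$ and $2^t$ divides $\dim\phi-i=2^n+i$. If $t\leq n$, then $i=2^t$. If $t>n$, then $i=2^t-2^n$. Consequently
\begin{equation} \label{dimensions}
2^{n-1}\mid i,\qquad\text{and $\dim\phi$ is either $2^{n+1}$ or an odd multiple of $2^n$.}
\end{equation}

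The main step is the following.

\begin{proposition} \label{nubound}
In the above notation, $\nu(\phi)\geq n-1$.
\end{proposition}

For the proof we may assume that $n\geq2$ and that $F$ is 2-special. Put
\begin{equation*} m=\tfrac12\dim\phi,\qquad q=2^{n-2},\qquad b=2q-1,\qquad b'=m-1=b+i. \end{equation*}
Both $b$ and $b'$ are odd.

\subsection{Cycles on the orthogonal Grassmannian.}
Let $X$ be the quadric of $\phi$. Let $Y$ be one of the two components of the variety of $m$-dimensional totally isotropic subspaces, with tautological bundle $E$. We have projections $f\colon\PP(E)\to X$ and $\mathrm{pr}\colon\PP(E)\to Y$. A bar denotes extension to an algebraic closure, and a class is \emph{rational} if it comes from $F$. We write $\Ch$ for Chow groups modulo 2.

Let $H$ be the hyperplane class, and let $l_a$ be the class of a linear subspace $\PP^a\subset\overline X$. Put $z_c=\mathrm{pr}_*f^*(l_{m-1-c})$ for $1\leq c\leq b'$, and $z_c=0$ for $c>b'$. The square-free monomials in $z_1,\dots,z_{b'}$ form a basis of $\Ch(\overline Y)$, and the product of all these classes is the class of a point. In $\Ch(\overline Y)$ we have
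\begin{equation*} z_c^2=z_{2c},\qquad S^k(z_c)=\binom ck z_{c+k},\qquad c_a(E)=0\quad(a>0), \end{equation*}
where $S^k$ is the $k$th Steenrod operation (\cite{Vishik1}, \cite[\S\S 86--89]{EKM}).

We will use Vishik's Main Tool Lemma (\cite{Vishik2}), in the form proved in characteristic not 2 in \cite[Theorem 1.1]{Karpenko3}. Since the integral Chow group of $\overline Y$ is torsion-free, it reads as follows: a class in $\Ch^c(\overline Y)$ is rational if it becomes rational over the function field of a quadric of dimension greater than $2c$.

\begin{lemma} \label{rational}
The class $z_c\in\Ch(\overline Y)$ is rational for all $c\neq b,b'$.
\begin{proof}
Since $\dim X=2b'$, it suffices to prove rationality over $F(X)$. If $c>b$, then $m-1-c<i$, so $l_{m-1-c}$ is rational over $F(X)$. If $c<b$, we apply the Main Tool Lemma again, to the quadric of $\phi_1$. This quadric has dimension $2b$, and its function field splits $\phi$.
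\end{proof}
\end{lemma}

Let $y=\prod_{c\neq b,b'}z_c$. This is a rational class of dimension $b+b'$, and $\deg(yz_bz_{b'})=1$.

\subsection{A computation in cobordism.}
Let $\Omega$ be algebraic cobordism localised at 2 (\cite{LM}). In positive characteristic we use $\mathrm{MGL}^{2*,*}_{(2)}$. By the Hopkins--Morel--Hoyois theorem (\cite{Hoyois}), its coefficient ring is again the localised Lazard ring $\mathbb L$, and its quotient by $\mathbb L_{>0}$ is the localised Chow ring. By the existence of odd alterations, $\Omega(Y)$ is generated by classes of smooth projective varieties over $Y$.

Let $\BP$ be the 2-typical quotient of $\Omega$, with coefficient ring $\mathbb Z_{(2)}[v_1,v_2,\dots]$, where $v_l$ has dimension $2^l-1$ (cf. \cite[\S 2]{Vishik3}). Put $v_0=2$ and $\fa=(v_0,v_1,\dots)$. Then $\BP/\fa=\Ch$, and the formal multiplication by 2 satisfies $[2](H)\equiv\sum_l v_lH^{2^l}$ modulo $\fa^2$. As $\BP$ is a multiplicative retract of $\Omega$, the Landweber--Novikov operations give a stable multiplicative operation $S=\sum_k S^k$ on $\BP$ which lifts the total Steenrod operation.

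We define $z_c\in\BP(\overline Y)$ by the same formula as before. The module $\BP(\overline Y)$ is free, so
\begin{equation*} \fa\,\BP(\overline Y)/\fa^2\BP(\overline Y)=\bigoplus_l v_l\,\Ch(\overline Y). \end{equation*}
For $x\in\fa\,\BP(\overline Y)$, we write $[x]\in\Ch(\overline Y)$ for the coefficient of $v_{n-2}$.

\begin{lemma} \label{formulae}
\begin{enumerate}
\item[$\mathrm{(1)}$] For $a\geq1$, we have $c_a(E)\in\fa\,\BP(\overline Y)$ and $[c_a(E)]=z_{a+q-1}$.
\item[$\mathrm{(2)}$] If $1\leq c\leq b'$ and $c+k>b'$, then
\begin{equation*} S^k(z_c)\equiv\sum_{e=0}^{k-1}\binom{c-k+e}{e}c_{k-e}(E)\,z_{c+e}\pmod{\fa^2}. \end{equation*}
\end{enumerate}
\begin{proof}
The Chern classes of $E$ vanish in $\Ch(\overline Y)$, so they lie in $\fa\,\BP(\overline Y)$.

(1) In $\BP(\overline X)$ we have $H^{m-1+a}=[2](H)\,l_{m-a}$ for $1\leq a\leq b'$. Indeed, the two sides have the same image in the ambient projective space, and the push-forward is injective in dimensions less than $m-1$. Apply $\mathrm{pr}_*f^*$. Modulo $\fa^2$, the right side gives $\sum_l v_lz_{a+2^l-1}$. The left side gives a universal polynomial in the Chern classes of $E$, without constant term, which reduces modulo $\fa$ to $c_a(-E)$. Modulo $\fa^2$ it is therefore $c_a(E)$. For $a>b'$, both sides of the asserted equality vanish.

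(2) The class $z_c$ is represented by the smooth variety $f^{-1}(\PP^{m-1-c})$ over $\overline Y$. Its virtual normal bundle is the restriction of
\begin{equation*} (m+c)\,\OO(1)+\OO-\OO(2)-E\otimes\OO(1). \end{equation*}
By the Riemann--Roch formula for $S$ (\cite{Panin}), we have $S(z_c)=\mathrm{pr}_*(G\cdot f^*l_{m-1-c})$. Here $G$ is a power series in $H$ and the $c_a(E)$ whose reduction modulo $\fa$ is
\begin{equation*} (1+H)^c\Big(\sum_{a\geq0}c_a(E)(1+H)^{-a}\Big)^{-1}. \end{equation*}
Note that $\mathrm{pr}_*(H^e f^*l_{m-1-c})=z_{c+e}$. The terms of $G$ containing no Chern class contribute only in codimension at most $b'$, and hence not to $S^k(z_c)$. Among the other terms, only $\sum_{a\geq1}c_a(E)(1+H)^{c-a}$ survives modulo $\fa^2$. The formula follows.
\end{proof}
\end{lemma}

\begin{lemma} \label{cycle}
There is a rational class $x\in\fa\,\BP(\overline Y)$ of codimension $b'+q$ with $\deg(y\,[x])=1$.
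\begin{proof}
If $z_{b'}$ is rational in $\Ch(\overline Y)$, choose a rational lift of it to $\BP(\overline Y)$ and multiply by $c_q(E)$. By Lemma \ref{formulae} (1), the product $x$ satisfies $[x]=z_bz_{b'}$, and we are done.

Assume now that $z_{b'}$ is not rational. Let $R\subset\Ch(\overline Y)$ be the subring generated by the $z_c$ with $c\neq b,b'$. Since $b$ and $b'$ are odd, the square-free monomials in these classes form a basis of $R$. Hence $y$ annihilates all elements of $R$ of positive codimension.

The ring $R$ is stable under the Steenrod operations. Indeed, let $c\neq b,b'$. Then $S^k(z_c)$ is rational, so it is not $z_{b'}$. It is not $z_b$ either, because $\binom ck$ is even when $k>0$ and $c+k=2^{n-1}-1$. It follows that the subspace
\begin{equation*} R'=R+Rz_b+Rz_{b'} \end{equation*}
is also stable under the Steenrod operations. We have $\deg(yu)=0$ for all $u\in R'$. Moreover, $R'$ contains every class of codimension less than $b+b'$, and every product $z_az_{a'}$ with $\{a,a'\}\neq\{b,b'\}$.

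Put $c=b'-q$. Then $b<c<b'$, because $i\geq2q$. By Lemma \ref{formulae}, $S^{2q}(z_c)$ lies in $\fa\,\BP(\overline Y)$, and
\begin{equation*} [S^{2q}(z_c)]=\sum_{e=0}^{2q-1}\binom{c-2q+e}{e}z_{3q-1-e}\,z_{c+e}. \end{equation*}
Since $c>b$, only the term with $e=q$ lies outside $R'$. That term is $\binom{i-1}{q}z_bz_{b'}$. Its coefficient is odd, since $2q$ divides $i$ by \eqref{dimensions}. Therefore $\deg(y\,[S^{2q}(z_c)])=1$.

By Lemma \ref{rational}, there is a rational class of the form $\widetilde z_c=z_c+\sum_l v_lu_l$, where $u_l\in\BP(\overline Y)$ has codimension $c+2^l-1$. Put $x=S^{2q}(\widetilde z_c)$. Since $S$ is multiplicative and $S(v_l)\in\fa$, the class $[S^{2q}(v_lu_l)]$ is either zero or the image in $\Ch(\overline Y)$ of $S^k(u_l)$. Comparing codimensions gives $k=3q-2^l$, which is not zero. If $k<0$, there is no contribution. If $k>0$, then $u_l$ has codimension less than $b+b'$, so the image of $S^k(u_l)$ lies in $R'$. Hence $\deg(y\,[x])=1$.
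\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nubound}]
Multiply the class $x$ of Lemma \ref{cycle} by a rational lift of $y$. We obtain an element of $\BP(Y)$ of dimension $q-1$ whose push-forward to the point is $v_{n-2}$ modulo $\fa^2$. The variety $Y$ has no point of odd degree. So there is a smooth projective variety $T$ of dimension $q-1$, with a morphism to $Y$, whose class is $v_{n-2}$ modulo $\fa^2$. The form $\phi$ is hyperbolic over $F(T)$. It remains to check that $T$ is a $\nu_{n-2}$-variety.

If $q=1$, this is clear. If $q>1$, consider two homomorphisms $\mathbb L_{q-1}\to\mathbb Z/2$: the coefficient of $v_{n-2}$, and the number $\frac12\deg c_{q-1}(-\mathcal T)$. The latter is defined by \eqref{rostnumber}. Both are nonzero, the second because of quadrics, and both vanish on decomposable elements. Since $\mathbb L_{q-1}$ is cyclic modulo decomposables, they coincide.
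\end{proof}

\subsection{The classification.}
The field $F$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{heighttwo}]
By Proposition \ref{nubound} and Theorem \ref{main}, we have $\delta(\phi)\geq n-1$. Over some extension of odd degree, $\phi$ is thus the product of an $(n-1)$-fold Pfister form and a form $\theta$. By \eqref{dimensions}, $\dim\theta$ is even, so $\theta$ is congruent to a binary Pfister form modulo $I^2$. Over this extension, $\phi$ is therefore congruent to an $n$-fold Pfister form modulo $I^{n+1}$. By Rost's descent theorem (\cite[Proposition 2]{Rost1}), there is an $n$-fold Pfister form $\tau$ over $F$ with
\begin{equation*} \phi\equiv\tau\pmod{I^{n+1}(F)}. \end{equation*}
The form $\tau$ is anisotropic, since $\phi\notin I^{n+1}(F)$. By the Arason--Pfister Hauptsatz, $\phi$ is hyperbolic over $F(\tau)(\phi)$. We distinguish two cases.\\

\noindent{\it Case 1. $\phi_{F(\tau)}$ is isotropic.} Then $\phi_{F(\tau)}$ is hyperbolic, so $\phi\simeq\tau\otimes\theta$ for some $\theta$. Since $\phi\notin I^{n+1}(F)$, the dimension of $\theta$ is odd. In particular $\dim\phi\neq2^{n+1}$, and $\phi\equiv\lambda\tau$ modulo $I^{n+2}(F)$ for some $\lambda\in F^*$. By the Hauptsatz, $\phi_1\simeq\lambda\tau_{F(\phi)}$. By \cite[Theorem 7.13]{Knebusch}, $\phi$ is then a Pfister neighbour with complementary form $-\lambda\tau$.\\

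\noindent{\it Case 2. $\phi_{F(\tau)}$ is anisotropic.} Then $\phi_{F(\tau)}$ has height 1, so $\dim\phi$ is a power of 2. By \eqref{dimensions}, $\dim\phi=2^{n+1}$. Let $a\in F^*$ be a value of $\phi$. The anisotropic part of $\phi\perp-a\tau$ is nonzero, lies in $I^{n+1}(F)$, and has dimension less than $3\cdot2^n$. By Vishik's gap theorem (see \cite{Karpenko2}), it is $a'\pi$ for some $a'\in F^*$ and some $(n+1)$-fold Pfister form $\pi$.

Thus $\phi$ is the anisotropic part of $a\tau\perp a'\pi$, and the latter form has Witt index $2^{n-1}$. Since Pfister forms are round, it is similar to $\tau\perp-\pi$. By the linkage theorem of Elman and Lam (\cite{EL}, \cite[\S 24]{EKM}), $\tau$ and $\pi$ have a common $(n-1)$-fold Pfister divisor $\rho$. By Lemma \ref{multiples} (1), $\rho$ divides $\phi$.\\

The two cases give (2) and (1) respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quarter}]
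By Karpenko's theorem, $3i_1(\phi)$ is divisible by a power of 2 which is at least $i_1(\phi)$. Hence $i_1(\phi)=2^{n-1}$ and $\dim\phi=2^{n+1}$ for some $n\geq1$. By a theorem of Vishik, stated in this form in \cite[Theorem 1.2]{Scully1}, any Witt index of $\phi$ which is less than $2^n$ is at most $2^n-i_1(\phi)=2^{n-1}$. So $\phi$ has height 2 and degree $n$, and Theorem \ref{heighttwo} (1) applies.
\end{proof}

\appendix

\section{Generic isotropy of quasilinear $p$-forms}

In this appendix $p$ is a prime and $k$ is a field of characteristic $p$. We use the terminology of \cite{Scully1}. The following theorem was proved there for $p\leq3$, and was left open for larger primes (\cite[Questions 4.4 and Proposition 4.7]{Scully1}).

\begin{theorem} \label{place}
Let $\psi$ be an anisotropic quasilinear $p$-form of dimension $>1$ over $k$, and let $L$ be an extension of $k$ over which $\psi$ is isotropic. Then there is a $k$-place $k(\psi)\rightharpoonup L$.
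\begin{proof}
The first step in the proof of \cite[Proposition 4.7]{Scully1} is valid for all $p$. It reduces us to the case where $L=k(\alpha)$, with $\alpha^p=a\in k\setminus k^p$.

Let $V$ be the space of $\psi$. Among the nonzero polynomials $v(t)=\sum_jv_jt^j\in V[t]$ of degree less than $p$ with $\psi(v(\alpha))=0$, choose one of least degree. It is not constant, because $\psi$ is anisotropic. Its derivative $v'$ is therefore nonzero, and by minimality $\psi(v'(\alpha))\neq0$.

Put $g(T)=\sum_j\psi(v_j)T^j$. Then $\psi(v(t))=g(t^p)$ and $g(a)=0$. Since $j^p=j$ in $k$, we also have
\begin{equation*} g'(a)=\sum_j j^p\,\psi(v_j)\,a^{j-1}=\psi(v'(\alpha))\neq0. \end{equation*}
Hence $\psi(v(t))$ is a uniformiser of the discrete valuation ring $A=k[t]_{(t^p-a)}$.

Now $v(\alpha)\neq0$, so $v$ defines a morphism $\mathrm{Spec}\,A\to\PP(V)$. It sends the closed point to a point $x\in X_\psi$ with $k(x)\subset L$. A local equation of $X_\psi$ at $x$ pulls back to a uniformiser, so it does not lie in the square of the maximal ideal. Thus $X_\psi$ is regular at $x$, and there is a $k$-place $k(\psi)\rightharpoonup k(x)\subset L$.
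\end{proof}
\end{theorem}

By \cite[Lemma 3.4]{Scully1}, Theorem \ref{place} has the following consequence.

\begin{corollary}
In the situation of Theorem \ref{place}, every quasilinear $p$-form $\phi$ over $k$ satisfies $i_0(\phi_L)\geq i_0(\phi_{k(\psi)})$. In particular, the relation ``$\phi$ is isotropic over $k(\psi)$'' is transitive on anisotropic forms of dimension $>1$, and $i_1(\psi)$ is the least positive defect index attained by $\psi$ over the extensions of $k$.
\end{corollary}

\end{document}
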